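\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CT}{CT}

\title{An Elementary Proof of Finiteness for Short Star-Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Etingof and Stryker that nondegenerate short star-products depend on finitely many parameters, for hyperK\"ahler cones and for all conical symplectic singularities with reductive automorphism group. We recover their bound on the space of twisted traces, and show that such a star-product is determined by its structure constants in bounded degree. The main step is a proof that the zeroth Poisson homology is finite dimensional which uses one generic function and the Leibniz rule. No $D$-modules, classification of quantizations or twistor theory are needed.
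\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the finiteness theorem for short star-products, the first main result of Etingof and Stryker in \cite{ESt}.

Namely, let $A=\cO(X)$ be the graded algebra of functions on a conical symplectic singularity, with bracket of degree $-2$. A star-product $*$ on $A$ is \emph{short} if $A_m*A_n$ has no components of degree less than $|m-n|$. It is \emph{nondegenerate} if the constant term of $a*b$ is a nondegenerate bilinear form. Beem, Peelaers and Rastelli \cite{BPR} found short star-products in three-dimensional superconformal field theory, where $X$ is a hyperK\"ahler cone, and conjectured that they come in finite dimensional families.

Etingof and Stryker proved this for nondegenerate products. Following an idea of Kontsevich, they encode such a product by a quantization $\bA$ of $A$, an automorphism $g$ of $\bA$, and a $g$-twisted trace, that is, a linear functional on the Hochschild homology $HH_0(\bA,\bA g)$. They then show that if the group $G$ of graded Poisson automorphisms of $A$ is reductive, and in particular if $X$ is a hyperK\"ahler cone, then
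\begin{equation}\label{bound}
\dim HH_0(\bA,\bA g)^s\le \dim HP_0(X^{g_0})^s<\infty
\end{equation}
\cite[Theorems 3.15 and 3.16]{ESt}. Here $g_0$ is the semisimple part of $g$, $X^{g_0}$ is its fixed point scheme, $HP_0$ is the zeroth Poisson homology, and $s$ is the parity automorphism.

Their argument draws on three substantial theories. The finiteness of $HP_0$ is a theorem of Etingof and Schedler \cite{ESc}, proved by taking the direct image of a holonomic $D$-module. The parameters of $\bA$ are counted using Losev's classification of quantizations \cite{Lo}, which rests on Namikawa's deformation theory \cite{Na} and on the existence of $\mathbb Q$-factorial terminalizations. The reductivity of $G$ for hyperK\"ahler cones is obtained from the twistor construction \cite{HKLR}. Later work on these objects, such as \cite{DKK,EKRS,KY}, concerns their construction in particular cases, and we know of no other proof of the general theorem.

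Our main result is a proof of this theorem which needs none of the three theories. It also gives a concrete meaning to the parameter count: there is an integer $N$, depending only on $X$, such that a nondegenerate short star-product is determined by the products of elements of degree at most $N$.

The main new step is Lemma \ref{key}. If a homogeneous function $f$ has no critical points outside the vertex, the identity
\[
\{f^{k+1}b,a\}=(k+1)f^kb\{f,a\}+f^{k+1}\{b,a\}
\]
shows that the Poisson homology can be nonzero in a high degree only if $-k-1$ is an eigenvalue of one of finitely many fixed matrices, where $k$ grows with the degree. This replaces the $D$-modules. A finite presentation of $A$ replaces the classification of quantizations, and a convexity argument along one orbit replaces the twistor space. From the theory of symplectic singularities we keep only two structural facts, both also used in \cite{ESt}: there are finitely many leaves, and Poisson derivations are Hamiltonian.

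Several ideas below are borrowed. Lemma \ref{key} is modelled on the Brieskorn lattice of an isolated singularity \cite{Bri}. The critical ideal of a generic function appears in the $D$-module proofs \cite[Section 7]{BEG}, \cite[Section 3]{ESc}. For quotient singularities, the degrees of Poisson traces were bounded by the eigenvalues of a matrix in \cite[Section 4]{EGPRS}, using differential equations. The comparison with $HP_0(X^{g_0})$ and the use of an $\mathfrak{sl}_2$-triple come from \cite[Propositions 3.11 and 3.14]{ESt}, which we merge into one leading term argument. Lemmas \ref{aut}, \ref{fix} and \ref{kont} are essentially contained in \cite{ESt}, and we include their short proofs. The existence results of \cite[Section 4]{ESt} are not discussed here.

Section \ref{prelim} collects the definitions and the facts we need about automorphism groups. Section \ref{main} treats Poisson traces, twisted traces and short star-products in turn, and ends with the main theorem.

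\section{Preliminaries}\label{prelim}

\subsection{Star-products and quantizations}

Let $A=\bigoplus_{n\ge0}A_n$ be a finitely generated commutative graded algebra with $A_0=\C$ and with a Poisson bracket of degree $-2$. Let $X=\operatorname{Spec}A$, with vertex $0$, and let $s$ act on $A_n$ by $(-1)^n$. The graded Poisson automorphisms of $A$ form a linear algebraic group $G$, with Lie algebra $\g$.

A \emph{star-product} is an associative product $a*b=\sum_{k\ge0}C_k(a,b)$ on $A$, where $C_k$ is bilinear of degree $-2k$, $C_0(a,b)=ab$, and $C_1(a,b)-C_1(b,a)=\{a,b\}$. Let $\CT\colon A\to\C$ be the constant term, and put $\langle a,b\rangle=\CT(a*b)$. If $*$ is short, then $1$ is its unit and the spaces $A_n$ are mutually orthogonal. In this case nondegeneracy means that $\langle\,,\,\rangle$ is nondegenerate on each $A_n$.

A \emph{quantization} of $A$ is a filtered algebra $\bA=\bigcup_nF_n\bA$ with $\gr\bA=A$, whose commutator lowers the filtration by $2$ and induces the bracket, together with a lift of $s$ to an involution of $\bA$. A \emph{quantization map} is an $s$-equivariant filtered linear map $\phi\colon A\to\bA$ with $\gr\phi=\mathrm{id}$. It identifies $\bA$ with $(A,*)$ for some star-product $*$.

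Let $\Aut(\bA)$ be the algebraic group of filtered automorphisms of $\bA$ commuting with $s$. For $g\in\Aut(\bA)$, a \emph{$g$-twisted trace} is a linear functional $T$ on $\bA$ with $T(\mathbf{ab})=T(\mathbf b\,g(\mathbf a))$. These functionals form the dual space of
\[
HH_0(\bA,\bA g)=\bA/\operatorname{span}\{\mathbf{ab}-\mathbf b\,g(\mathbf a)\}.
\]

\subsection{Conical symplectic singularities}

From now on $X$ is a \emph{conical symplectic singularity} \cite{Be}. Thus $X$ is normal, and the bracket comes from a symplectic form $\omega$ on $X^\reg$ which extends to a regular form on a resolution. We use two known facts.

\begin{itemize}
\item[(S1)] \cite[Theorem 2.3]{Ka} $X$ has finitely many symplectic leaves. That is, it is a finite disjoint union of smooth connected locally closed subvarieties $L$ such that the Hamiltonian vector fields span $T_xL$ at every $x\in L$.
\item[(S2)] \cite[Section 2.5]{Lo} Every Poisson derivation of $A$ has the form $\{a,\cdot\}$ with $a\in A$.
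\end{itemize}

The dilations permute the finitely many leaves, and so preserve each of them. By (S2), we have $\g=A_2$, and there are no nonzero Poisson derivations of degree $\le-2$.

\begin{Lemma}\label{aut}
For every quantization $\bA$, the map $\gr$ identifies $\Aut(\bA)$ with a subgroup of $G$ containing the identity component.
\end{Lemma}

\begin{proof}
The Lie algebra of $\Aut(\bA)$ consists of the filtered derivations commuting with $s$. It maps onto $\g$, since $\{a,\cdot\}$ lifts to $[\phi(a),\cdot]$ for $a\in A_2$. It maps injectively, since the leading term of a nonzero element of the kernel would be a nonzero Poisson derivation of negative even degree. So the kernel of $\Aut(\bA)\to G$ is finite. Being unipotent, it is trivial.
\end{proof}

Thus the bimodule $\bA g$ is defined, without ambiguity, for each $g\in G$ that lifts to $\bA$.

\subsection{HyperK\"ahler cones}

We call $X$ a \emph{hyperK\"ahler cone} if $X^\reg$ is one in the sense of \cite[Section 3]{Bry}, compatibly with the given structures. Explicitly, $X^\reg$ has a hyperK\"ahler metric $(\,,\,)$ with complex structures $I,J,K$ and K\"ahler forms $\omega_I=(I\cdot,\cdot)$, etc., where $I$ is the given complex structure and $\omega=\omega_J+i\omega_K$. Moreover, the dilations extend to a left action of the nonzero quaternions $\mathbb H^\times$ on $X^\reg$. The elements $1,\mathbf i,\mathbf j,\mathbf k$ generate vector fields $E,IE,JE,KE$, and $\mathrm{SU}(2)$ acts by isometries rotating $I,J,K$.

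As on any K\"ahler cone, the radius $r=|E|$ satisfies $r(zx)=|z|r(x)$ for $z\in\C^\times$, the gradient of $r^2/2$ is $E$, the function $r^2$ is strictly plurisubharmonic, and $\log r$ is plurisubharmonic. We assume nothing about the metric near the singular locus.

The next lemma, which is in the spirit of Matsushima's theorem, is needed only for Corollary \ref{hk}. The map $\rho$ in its proof is the quaternionic structure of \cite[Section 3.8]{ESt}.

\begin{Lemma}\label{red}
If $X$ is a hyperK\"ahler cone, then $G$ is reductive.
\end{Lemma}

\begin{proof}
By normality, $A_n$ consists of all holomorphic functions of weight $n$ on $X^\reg$. The element $\mathbf j$ acts antiholomorphically and takes $\omega$ to $\overline\omega$. So $\rho(a)(x)=\overline{a(\mathbf jx)}$ defines an antilinear graded Poisson automorphism of $A$, with $\rho^2=s$. It preserves the Lie algebra $\mathfrak u\subset A_2$ of the unipotent radical of $G$. It therefore suffices to show that every $\rho$-fixed $a\in\mathfrak u$ is zero. Let $\xi$ be the real vector field with $\omega(\xi,\cdot)=da$, and let $x\in X^\reg\setminus\{0\}$.

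The function $q\mapsto a(qx)$ is holomorphic on $\mathbb H^\times=\C^2\setminus\{0\}$, where $\C$ acts on the left, and is homogeneous of degree $2$. So it is a quadratic form, and $\operatorname{Re}a(e^{t\mathbf j}x)$ is a linear combination of $1$, $\cos2t$, $\sin2t$. This function of $t$ has period $\pi/2$ because $\rho(a)=a$, so it is constant. Hence
\[
\xi(r^2/2)=(\xi,E)=\omega_J(\xi,JE)=\operatorname{Re}da(JE)=0,
\]
and the real flow of $\xi$ preserves $r$.

Since $a\in\mathfrak u$, the complex orbit $\gamma(t)=\exp(t\xi)x$ is polynomial in $t\in\C$. The function $u(t)=\log r(\gamma(t))$ is subharmonic and depends only on $\operatorname{Im}t$, so it is convex in $\operatorname{Im}t$. A plurisubharmonic function on the smooth locus of a normal space is locally bounded above on the whole space \cite{GR}. So $r$ is bounded near the vertex, and homogeneity gives $u(t)\le C\log(2+|t|)$. Thus $u$ is constant. As $r^2$ is strictly plurisubharmonic, $\gamma$ is constant. Therefore $\xi=0$ and $a=0$.
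\end{proof}

\subsection{Fixed point schemes}

Let $g\in G$ be semisimple. Then $\cO(X^g)=A/I_g$, where the ideal $I_g$ is generated by the eigenvectors of $g$ with eigenvalue different from $1$. Since $A=A^g+I_g$ and $\{A^g,I_g\}\subset I_g$, the bracket of $A^g$ descends to $\cO(X^g)$, and
\[
HP_0(X^g):=\cO(X^g)/\{\cO(X^g),\cO(X^g)\}=A/\bigl(I_g+\{A^g,A\}\bigr).
\]

\begin{Lemma}\label{fix}
If $G$ is reductive, the graded Poisson algebras $\cO(X^g)$, for semisimple $g\in G$, fall into finitely many isomorphism classes.
\end{Lemma}

\begin{proof}
A reductive group has finitely many diagonalizable subgroups such that every semisimple element is conjugate into one of them \cite[1.14]{Lu}. (For a connected group, one maximal torus suffices.) Fix such a subgroup $D$ and a finite set of $D$-eigenvectors generating $A$. For $g\in D$, the ideal $I_g$ is generated by those generators that $g$ moves, and the bracket on $A/I_g$ is computed on the others. There are finitely many possibilities.
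\end{proof}

\section{Finiteness of short star-products}\label{main}

\subsection{Poisson traces}

\begin{Lemma}\label{key}
Let $B=\bigoplus_{n\ge0}B_n$ be a graded Poisson algebra with $\dim B_n<\infty$ and bracket of degree $-2$. Suppose that $f\in B_m$, $m>0$, and that the ideal $B\{f,B\}$ contains $B_j$ for all $j>d$. Then $B_n\subset\{B,B\}$ for all large $n$.
\end{Lemma}

\begin{proof}
Let $j>d$. Write each vector $c$ of a basis of $B_j$ as $c=\sum_ib_i\{f,a_i\}$, with $a_i,b_i$ homogeneous and all terms of degree $j$. Set $Sc=\sum_i\{b_i,a_i\}$, and extend to a linear map $S\colon B_j\to B_{j-m}$. On basis vectors, the Leibniz rule gives $\sum_i\{f^{k+1}b_i,a_i\}=(k+1)f^kc+f^{k+1}Sc$. Hence
\begin{equation}\label{leib}
f^k\,(k+1+fS)\,c\in\{B,B\}\qquad\text{for all }c\in B_j,\ k\ge0.
\end{equation}

We use \eqref{leib} twice. First, it shows that $f^kB_j\subset f^{k+1}B_{j-m}+\{B,B\}$ whenever $j>d$. Given $n>d$, write $n=j+km$ with $d<j\le d+m$. Applying this inclusion $k$ times, we get
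\[
B_n\subset f^kB_j+\{B,B\}.
\]
Second, $fS$ is an operator on the finite dimensional space $B_j$ which does not depend on $k$. So $k+1+fS$ is invertible for large $k$, and then \eqref{leib} gives $f^kB_j\subset\{B,B\}$. Only $m$ values of $j$ occur, so the lemma follows.
\end{proof}

\begin{Proposition}\label{hp}
For every semisimple $g\in G$, the space $HP_0(X^g)$ is finite dimensional. If $G$ is reductive, there is an $N$ such that all these spaces vanish in degrees greater than $N$.
\end{Proposition}

\begin{proof}
Generate $A$ by homogeneous eigenvectors of $g$ of positive degree. Those with eigenvalue different from $1$ vanish on $X^g$. Suitable powers of the others are invariants $y_1,\dots,y_l$ of a common degree $m>0$, with no common zero on $X^g\setminus\{0\}$. By (S1), we can partition the set $X^g\setminus\{0\}$ into finitely many smooth locally closed subvarieties $Y$, each contained in a leaf. Let $f$ be a general linear combination of the $y_i$. By Bertini's theorem, $df$ is nonzero on $T_xY$ whenever $x\in Y$ and $f(x)=0$.

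Let $x\in X^g\setminus\{0\}$ lie on the leaf $L$. If $f(x)=0$, we have just seen that $df$ is nonzero on $T_xL$. If $f(x)\ne0$, the same is true because the Euler vector field is tangent to $L$. In both cases $\{f,a\}(x)\ne0$ for some $a\in A$. By the Nullstellensatz, the homogeneous ideal $I_g+A\{f,A\}$ contains $A_j$ for all large $j$. Its image in $B=\cO(X^g)$ is $B\{f,B\}$, so Lemma \ref{key} gives the first claim. The second follows from Lemma \ref{fix}.
\end{proof}

\subsection{Twisted traces}

\begin{Proposition}\label{tw}
Suppose that $G$ is reductive. Let $\bA$ be a quantization, and let $g\in\Aut(\bA)$ have semisimple part $g_0$. There are a quantization map $\phi$ and a graded subspace $U\subset A$, mapping isomorphically onto $HP_0(X^{g_0})$, such that $\phi(U)$ spans $HH_0(\bA,\bA g)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{aut}, the group $\Aut(\bA)$ is reductive. Choose an $\Aut(\bA)$-equivariant quantization map $\phi$, and use it to identify $\bA$ with $(A,*)$.

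Write $g=\exp(e)g_0$, with $e\in\g$ nilpotent and fixed by $g_0$. The centralizer of $g_0$ is reductive, so by the Jacobson--Morozov theorem $e$ lies in an $\mathfrak{sl}_2$-triple fixed by $g_0$ (the zero triple if $e=0$). The semisimple element of the triple splits each $A_n$ into weight spaces $A_n^w$, $w\in\mathbb Z$. These are preserved by $g_0$, weights add under both products and the bracket, and $e$ raises weights by $2$. Let $U$ be a bigraded complement to the bigraded subspace $P=I_{g_0}+\{A^{g_0},A\}$. We must show that a nonzero $g$-twisted trace $T$ cannot vanish on $U$.

Putting $\mathbf b=1$ in the definition shows that $T$ is fixed by $g$. It is then fixed by the unipotent part of $g$, so $T\circ e=0$. Every vector of positive weight lies in the image of $e$. Hence there is a largest weight $w$ on which $T$ is nonzero. Let $n$ be the least degree with $T(A_n^w)\ne0$. Let $\tau$ be the functional equal to $T$ on $A_n^w$ and to zero on the other components.

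Take bihomogeneous $a,b$ of total weight $w$, with $g_0a=\lambda a$. All components of $g(a)-\lambda a$ have higher weight than $a$, so the choice of $w$ gives
\[
T(a*b-\lambda\,b*a)=0.
\]
By the choice of $n$, terms of degree less than $n$ do not contribute. So if $a,b$ have total degree $n$, this equation reads $(1-\lambda)\tau(ab)=0$. If they have total degree $n+2$ and $\lambda=1$, it reads $\tau(\{a,b\})=0$. These products with $\lambda\ne1$ and brackets with $\lambda=1$ span $P\cap A_n^w$, so $\tau(P)=0$. Therefore $\tau$ is nonzero on $U\cap A_n^w$, where it equals $T$.
\end{proof}

\subsection{Nondegenerate short star-products}

We need only one direction of Kontsevich's correspondence \cite[Proposition 3.3]{ESt}.

\begin{Lemma}[Kontsevich]\label{kont}
Let $*$ be a nondegenerate short star-product. Define $g$ on each $A_n$ by $\langle a,b\rangle=\langle b,ga\rangle$. Then $g\in\Aut(A,*)$, and $\CT$ is a $g$-twisted trace.
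\end{Lemma}

\begin{proof}
The map $g$ is graded and invertible. Since the $A_n$ are mutually orthogonal, we have $\CT(a*b)=\CT(b*ga)$ for all $a,b$. Hence
\[
\CT(c*g(a*b))=\CT(a*b*c)=\CT(b*c*ga)=\CT(c*ga*gb)
\]
for all $c$, and nondegeneracy gives $g(a*b)=ga*gb$.
\end{proof}

\subsection{The finiteness theorem}

Write $A_{\le n}=\bigoplus_{i\le n}A_i$.

\begin{Theorem}\label{thm}
Let $A=\cO(X)$, where $X$ is a conical symplectic singularity with bracket of degree $-2$, and suppose that $G$ is reductive.
\begin{enumerate}
\item[\rm(i)] For every quantization $\bA$ and every $g\in\Aut(\bA)\subset G$, with semisimple part $g_0$,
\[
\dim HH_0(\bA,\bA g)^s\le\dim HP_0(X^{g_0})^s<\infty.
\]
The same holds without taking $s$-invariants.
\item[\rm(ii)] Nondegenerate short star-products on $A$ depend on finitely many parameters. More precisely, there is an $N$ such that two of them which agree on $A_{\le N}\times A_{\le N}$ are equal.
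\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The surjection $U\to HH_0(\bA,\bA g)$ of Proposition \ref{tw} commutes with $s$, and $U\cong HP_0(X^{g_0})$ is finite dimensional by Proposition \ref{hp}.

(ii) Take $N$ as in Proposition \ref{hp}. By Proposition \ref{tw}, a twisted trace on any quantization $\bA$ is determined by its restriction to $F_N\bA$. Present $A$ as a quotient $\mathcal F/\mathcal R$ of a free associative algebra on finitely many homogeneous generators of positive degree. Enlarge $N$ so that these generators, and homogeneous generators of the ideal $\mathcal R$, have degree at most $N$.

Let $*$ and $*'$ be nondegenerate short star-products which agree on $A_{\le N}\times A_{\le N}$. Evaluating words with $*$ and $*'$ gives filtered homomorphisms $\pi,\pi'$ from $\mathcal F$ to $(A,*)$ and $(A,*')$. Both have the quotient map $\mathcal F\to A$ as associated graded. So both are onto in each filtration degree, and $\gr\ker\pi=\mathcal R=\gr\ker\pi'$. The two kernels are therefore generated by their elements of degree at most $N$. Since $\pi=\pi'$ in those degrees, the kernels coincide. We obtain a filtered isomorphism $\psi\colon(A,*)\to(A,*')$ with $\gr\psi=\mathrm{id}$, which is the identity on $A_{\le N}$.

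The automorphisms $g,g'$ of Lemma \ref{kont} agree on $A_{\le N}$, because the two bilinear forms do. Hence $\psi g=g'\psi$ on the generators, and so everywhere. Thus $\CT$ and $\CT\circ\,\psi$ are $g$-twisted traces on $(A,*)$. They agree on $A_{\le N}$, so they are equal, and $\psi$ carries one bilinear form to the other. For both forms, $A_n$ is the orthogonal complement of $A_{\le n-1}$ in $A_{\le n}$. So $\psi$ preserves each $A_n$. Since $\gr\psi=\mathrm{id}$, we conclude that $\psi=\mathrm{id}$, and the two products are equal.
\end{proof}

\begin{Remark}
In terms of the triples $(\bA,g,T)$ of \cite{ESt}, the proof shows that $\bA$ is fixed by finitely many structure constants, that $g$ ranges over a subgroup of $G$, and that $T$ lies in a space of dimension at most $\dim A_{\le N}$, uniformly in $\bA$ and $g$.
\end{Remark}

Combining the theorem with Lemma \ref{red}, we obtain the finiteness conjectured in \cite{BPR} for nondegenerate products, in the generality of \cite[Theorem 3.16]{ESt}.

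\begin{Corollary}\label{hk}
Both conclusions of Theorem {\rm\ref{thm}} hold for every hyperK\"ahler cone.
\end{Corollary}

\end{document}
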